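\documentclass[prl,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\ew}[1]{\langle#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ih}{\mathrm{h}}
\newcommand{\ic}{\mathrm{c}}
\newcommand{\ig}{\mathrm{g}}
\newcommand{\iu}{\mathrm{e}}
\newcommand{\xh}{x_\ih}
\newcommand{\xc}{x_\ic}
\newcommand{\gh}{\gamma_\ih}
\newcommand{\gc}{\gamma_\ic}
\newcommand{\ITLS}{I^\mathrm{TLS}}
\newcommand{\rd}{\rho_\mathrm{diag}}

\begin{document}

\title{Quadratic power enhancement of heat engines via self-sustained coherence in multilevel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a periodically modulated heat engine whose $N$ levels form two degenerate manifolds, with transition dipoles of bounded length that may differ between the hot and the cold bath. Its power is known to exceed that of a two-level engine by a factor of order $N^2$ if a symmetric state is prepared and never dephases. We determine exactly the largest enhancement that can be guaranteed for \emph{all} initial states. For equal manifolds it tends to an explicit fraction of $N^2/4$. We construct engines in which the heat flow itself pumps the system into its bright states. They come arbitrarily close to this fraction despite dephasing at a rate proportional to $N$ and random dipole errors whose relative size does not shrink with $N$. We also find the optimal order of the enhancement at every dephasing rate.
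\end{abstract}

\maketitle

\paragraph{Introduction}

Whether coherence can benefit a heat engine that runs indefinitely is a long-standing question of quantum thermodynamics~\cite{scully}. Gelbwaser-Klimovsky, Niedenzu, Brumer and Kurizki~\cite{source} (see also~\cite{ngk}) examined it for one ground level and $N-1$ degenerate excited levels. They found at most $N-1$ times the power of a two-level system (TLS), and judged coherence to be inessential. Tajima and Funo~\cite{tf} then showed that coherence gives rates of order $N^2$ when both manifolds are degenerate. That result has been extended to a general symmetry bound~\cite{ft} and to a circuit-QED proposal~\cite{toma}. However, these gains require preparation in a particular symmetry sector, and nothing returns the system to that sector once it has left. In collective spin engines, likewise, local dephasing removes the steady-state advantage entirely~\cite{nk}. A different source of coherence is available when two baths couple through different operators~\cite{li}, and it can raise the power of a three-level engine~\cite{um}. To our knowledge, neither its optimum nor its scaling with $N$ has been determined.

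Here we show that quadratic enhancement needs no state preparation, no exact symmetry and no protection from noise. We keep the continuous engine of~\cite{source,minimal}, but allow a degenerate ground manifold and bath-dependent dipoles. We obtain the exact optimum of the power delivered from the worst initial state, an engine that approaches it in the presence of noise and disorder, and the dephasing rate at which quadratic scaling must end.

\paragraph{Model and steady-state treatment}

The working medium has $m$ ground levels $\ket{g_k}$ and $n$ excited levels $\ket{e_j}$, with $N=m+n$ and projectors $\Pi_\ig,\Pi_\iu$. Bath $i\in\{\ih,\ic\}$ couples to each transition through a complex dipole $\mathbf d^i_{kj}$, which is no longer than the dipole $d$ of the reference TLS:
\begin{equation}\label{dipoles}
L_{i\mu}=\sum_{k,j}\frac{d^i_{kj,\mu}}{d}\ketbra{g_k}{e_j},\qquad |\mathbf d^i_{kj}|\le d .
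\end{equation}
The index $\mu$ labels independent field components. Any finite number is allowed, but three will suffice for $m=n$.

A piston modulates the transition frequency periodically. We assume spectrally separated baths, as in Fig.~2 of~\cite{source}, so that bath $i$ acts at a single sideband $\omega_i$, with $\omega_\ih>\omega_\ic$. Omitting Lamb shifts as in that work, the interaction-picture master equation is $\dot\rho=\mathcal L\rho+\mathcal N\rho$, where
\begin{align}
\mathcal L&=\sum_{i,\mu}\gamma_i\left(\mathcal D[L_{i\mu}]+x_i\mathcal D[L_{i\mu}^\dagger]\right),\label{master}\\
\mathcal N\rho&=-\mathrm i[H,\rho]+\sum_l\mathcal D[X_l]\rho .\label{noise}
\end{align}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $x_i=e^{-\beta_i\hbar\omega_i}$, and $\gamma_i>0$ is the TLS emission rate including the sideband weight. Our unit of rate is $\gh+\gc=1$. Engine operation requires $0<\xc<\xh<1$.

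The term $\mathcal N$ describes imperfections. The operators $H$ and $X_l$ are Hermitian and commute with $\Pi_\iu$. They cover mixing within a manifold, level splittings that are negligible in the energy balance, and dephasing. By dephasing at rate $\kappa$ we mean $\mathcal N\rho=\kappa(\rd-\rho)$, where $\rd$ is the diagonal part of $\rho$ in the level basis.

Quanta are absorbed from the hot bath at the net rate $I=\ew{\hat I}$, with
\begin{equation}\label{current}
\hat I=\gh\sum_\mu\left(\xh L_{\ih\mu}L_{\ih\mu}^\dagger-L_{\ih\mu}^\dagger L_{\ih\mu}\right).
\end{equation}
In a steady state they are emitted into the cold bath at the same rate. The power output is then $\hbar(\omega_\ih-\omega_\ic)I$, and the efficiency is $\eta=1-\omega_\ic/\omega_\ih$, as for the TLS. We define
\begin{equation}
x=\frac{\gh\xh+\gc\xc}{\gh+\gc},\qquad r=\frac{\xc}{\xh}<1 ,
\end{equation}
where $x$ is the effective Boltzmann factor of~\cite{source}. The TLS has $\ITLS=\gh(\xh-x)/(1+x)$, and the power enhancement is $R=I/\ITLS$.

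The long-time average of any solution is a steady state. The \emph{guaranteed enhancement}
\begin{equation}
R_{\min}=\min\{R(\rho):\ \rho\ \text{is a steady state}\}
\end{equation}
is therefore what the engine delivers from its worst initial state. If the steady state is unique, $R_{\min}=R$.

\paragraph{Analysis}

We proceed in four steps. All proofs are given in the Supplemental Material.

(i) \emph{Benchmarks.} Every steady state has $R\le mn$. Equality holds for equal, aligned dipoles, $\mathcal N=0$, and preparation in the bright states $\ket{G_0}$ and $\ket{E_0}$, the uniform superpositions of each manifold. For $m=n$ this is the coupling of~\cite{tf}. A steady state that is diagonal in the level basis obeys the stronger bound
\begin{equation}\label{inc}
R\le R_\mathrm{inc}=mn\,\frac{1+x}{m+nx}\le N-1 .
\end{equation}
The two orders of magnitude, $N^2$ and $N$, are those found in~\cite{tf,ft}.

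The value $mn$ is fragile. For $m=n$, dephasing at any rate $\kappa>0$ lowers the aligned engine from $R=n^2$ to exactly $R=n$. More generally, if $L_{\ih\mu}=L_{\ic\mu}$ for all $\mu$, the diagonal state proportional to $\Pi_\ig+x\Pi_\iu$ is stationary. No engine with common dipoles can therefore guarantee more than $R_\mathrm{inc}$.

(ii) \emph{The optimal guaranteed power.} Our main result is that, for all $m$ and $n$, the supremum over the couplings~\eqref{dipoles} and the imperfections~\eqref{noise} is
\begin{equation}\label{main}
\sup R_{\min}=R_*=mn\,\frac{1+x}{1+x+\min\{\Lambda_\iu,\Lambda_\ig\}},
\end{equation}
with
\begin{subequations}\label{lambdas}
\begin{align}
\Lambda_\iu&=\xc\sum_{j=1}^{n-1}r^{\min(j,m)-1}+\sum_{k=1}^{m-1}r^{\min(k,n-1)},\\
\Lambda_\ig&=\frac{x}{\xh}\sum_{k=1}^{m-1}r^{\min(k,n)-1}+x\sum_{j=1}^{n-1}r^{\min(j,m-1)} .
\end{align}
\end{subequations}
It is approached with $\mathcal N=0$ and at most $|m-n|+2$ field components. For $m=n=N/2$ the minimum in~\eqref{main} equals $(1-r^{n-1})\Lambda_\infty$, where
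\begin{equation}\label{linf}
\Lambda_\infty=\frac{\min\{\xc(1+\xh),\;x(1+\xc)\}}{\xh-\xc}.
\end{equation}
Hence, for large $N$,
\begin{equation}\label{theta}
R_*\simeq\theta\,\frac{N^2}{4},\qquad\theta=\frac{1+x}{1+x+\Lambda_\infty}.
\end{equation}
For example, $\gh=\gc$, $\xh=1/2$ and $\xc=1/20$ give $\theta=153/173\approx0.88$. As $\xc\to0$, $\theta$ tends to one.

The optimal engines place almost all their oscillator strength on the bright transition. The remainder links the formerly dark states into a chain that ends at the bright pair, with links coupled alternately to the cold and the hot bath. Such alternation is known to amplify population bias in autonomous machines~\cite{silva}. Here it lowers the population by a factor $r$ for every two links. The total weight outside the bright pair thus stays bounded away from one as $N$ grows. The converse part of~\eqref{main} shows that no other coupling reduces this loss.

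(iii) \emph{Noise and disorder.} A long chain returns population slowly. We therefore replace it by a branching tree of collective states, which we call a \emph{funnel}. For $m=n$ it gives the following result.

\emph{For every $\theta'<\theta$ there is a $\delta>0$, depending only on $\theta'$, $\gamma_i$ and $x_i$, such that for every $n\ge2$ there are three-component dipoles obeying~\eqref{dipoles} with the following property. Replace each $L_{i\mu}$ by $L_{i\mu}+V_{i\mu}$, where the $V_{i\mu}$ are arbitrary lowering operators, and add any, possibly time-dependent, $\mathcal N$. If, in operator norm,}
\begin{equation}\label{tolerance}
\|V_{i\mu}\|\le\delta\sqrt n,\qquad\|\mathcal N^\dagger X\|\le\delta n\|X\|\ \ \text{for all }X,
\end{equation}
\emph{then for every initial state and every $t\ge1/(\delta n)$,}
\begin{equation}\label{robust}
\frac1t\int_0^t I(t')\,\dd t'\ \ge\ \theta'\,n^2\,\ITLS .
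\end{equation}

By~\eqref{main}, the constant $\theta$ cannot be increased. The second condition in~\eqref{tolerance} admits dephasing up to $\kappa=\delta n/2$. The first admits an error of fixed relative size in \emph{every} dipole. Indeed, a real $n\times n$ matrix with independent centered entries bounded by $s$ has norm at most $C_0s\sqrt n$ with probability at least $1-2e^{-n}$, where $C_0$ is an absolute constant (Theorem~4.4.5 of~\cite{vershynin}). Centered errors that are independent between transitions and no longer than $\delta d/(2C_0)$ thus satisfy~\eqref{tolerance} with probability at least $1-24e^{-n}$.

(iv) \emph{Strong dephasing.} For $m=n$ and dephasing at any rate $\kappa>0$, optimization over the dipoles gives
\begin{equation}\label{law}
\sup R_{\min}\asymp\min\left\{n^2,\ n+\frac{n^3}{\kappa}\right\}.
\end{equation}
The symbol $\asymp$ denotes upper and lower bounds with constants that depend only on $\gamma_i$ and $x_i$. The upper bound holds for every steady state. Quadratic enhancement is thus possible precisely when $\kappa=O(N)$, and superlinear enhancement precisely when $\kappa=o(N^2)$. In particular, the noise tolerance in~\eqref{tolerance} has the optimal order.

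\paragraph{Realizations}

The smallest example is the $V$ system of~\cite{source}, with dipoles at an angle whose cosine is $\mathfrak p\in[0,1)$. When both baths see both polarizations, its enhancement is $2(1+x)/(1+2x)$. Now restrict the hot bath to the polarization along the bisector of the dipoles. The antisymmetric excited state then couples only to the cold bath, and
\begin{equation}
R=(1+\mathfrak p)\,\frac{1+x}{1+x+\xc}
\end{equation}
for every initial state. As $\mathfrak p\to1$ this reaches the optimum~\eqref{main} for $m=1$, $n=2$.

For large $N$ the funnel requires individually designed couplings, and we do not know of a natural system that provides them. As in other collective models, Eq.~\eqref{master} also presumes that the largest rate, $n^2(\gh+\gc)$, is small compared with the modulation frequency and the inverse bath correlation times.

\paragraph{Discussion}

The factor $N-1$ of~\cite{source} is the limit for a single ground level and, by~\eqref{inc}, for all incoherent steady states. With two degenerate manifolds and distinct bath couplings the guaranteed factor rises to about $\theta N^2/4$, at unchanged efficiency. Coherence is indispensable for this gain, and the two baths create and maintain it themselves.

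Their ability to do so fades near reversibility. Fix the rates, the temperatures and $\omega_\ih$, and let
\begin{equation}
\mathcal F=\ln(1/r)=\beta_\ic\hbar\omega_\ih(\eta_\mathrm{C}-\eta)
\end{equation}
tend to zero, where $\eta_\mathrm{C}$ is the Carnot efficiency. Then $(1-r)\Lambda_\infty/(1+x)\to1$, so that $R_*\simeq n^2(1-r)/(1-r^n)$ uniformly in $m=n$. Since $\ITLS$ is of order $1-r$, the optimal guaranteed power is of order
\begin{equation}
\frac{n^2\mathcal F^2}{1-e^{-n\mathcal F}} .
\end{equation}
A prepared bright state gives $n^2\mathcal F$ instead. It reaches power of order $N$ at $\eta_\mathrm{C}-\eta\sim1/N$, the scaling found for cyclic engines in~\cite{tf}. Without preparation, the best scaling at that power is $\eta_\mathrm{C}-\eta\sim N^{-1/2}$ within the present class of engines. Whether similar limits hold for reciprocating cycles, or for more than two manifolds, remains open.

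\clearpage
\onecolumngrid
\section{Supplemental Material}

\subsection{Rate network of a steady state}

The generator commutes with the map $\rho\mapsto\Pi_\ig\rho\Pi_\ig+\Pi_\iu\rho\Pi_\iu$, which preserves $I$. We may therefore take a steady state to be block diagonal. Denote its eigenvalues in the ground and excited manifolds by $p_1\ge\dots\ge p_m$ and $q_1\ge\dots\ge q_n$, and its eigenvectors by $\ket{p_k}$ and $\ket{q_j}$.

As in~\cite{fss,tf}, we take diagonal elements of the master equation in this basis. They state that no net current leaves any node of the following network. Bath $i$ carries the upward current
\begin{equation}
\gamma_iM^i_{kj}(x_ip_k-q_j),\qquad M^i_{kj}=\sum_\mu|\langle p_k|L_{i\mu}|q_j\rangle|^2,\qquad\sum_{k,j}M^i_{kj}\le mn .
\end{equation}
The last inequality follows from~\eqref{dipoles}, because the sum is basis independent. The Hermitian operators $X_l$ link nodes of the same manifold with symmetric rates, so their currents flow from larger to smaller populations. The Hamiltonian drops out.

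For upper bounds we may assume $I>0$. Set
\begin{equation}
U_i^\ig=\sum_{k,j}M^i_{kj}p_k,\qquad U_i^\iu=\sum_{k,j}M^i_{kj}q_j,\qquad y_i=U_i^\iu/U_i^\ig,
\end{equation}
so that $I=\gh(\xh U_\ih^\ig-U_\ih^\iu)=\gc(U_\ic^\iu-\xc U_\ic^\ig)$. An empty node has no inflow and is therefore not linked to any populated node. Such nodes can be ignored in the following logarithms, and all four $U$'s are positive.

Multiply each current by the logarithm of the population ratio across its link. By current conservation these products sum to zero. The noise links contribute nonnegative terms, so
\begin{equation}
0\ \ge\ \sum_{i,k,j}\gamma_iM^i_{kj}(x_ip_k-q_j)\ln\frac{p_k}{q_j}\ \ge\ I\ln\frac{1}{y_\ih}-I\ln\frac{1}{y_\ic}.
\end{equation}
In the second step we applied the log-sum inequality $\sum(a-b)\ln(a/b)\ge(\sum a-\sum b)\ln(\sum a/\sum b)$ to the upward and downward fluxes of each bath, and subtracted $\ln x_i$ times the net flux. Hence $y_\ic\le y_\ih$, and
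\begin{align}
\frac{I}{\gh U_\ih^\ig}+\frac{I}{\gc U_\ic^\ig}&=(\xh-y_\ih)+(y_\ic-\xc)\le\xh-\xc,\\
\frac{I}{\gh\xh U_\ih^\iu}+\frac{I}{\gc\xc U_\ic^\iu}&=\Big(\frac1{y_\ih}-\frac1\xh\Big)+\Big(\frac1\xc-\frac1{y_\ic}\Big)\le\frac1\xc-\frac1\xh .
\end{align}
Since $(1+x)\ITLS=\gh\gc(\xh-\xc)/(\gh+\gc)$, these inequalities give
\begin{equation}\label{Ubound}
\max_iU_i^\ig\ge\frac{R}{1+x},\qquad\max_iU_i^\iu\ge\frac{xR}{1+x}.
\end{equation}
Using $U_i^\ig\le mn\,p_1$ and $U_i^\iu\le mn\,q_1$, we obtain
\begin{equation}\label{top}
p_1\ge P_0,\qquad q_1\ge xP_0,\qquad P_0=\frac{R}{mn(1+x)} .
\end{equation}
Now $p_1+q_1\le1$ yields $R\le mn$.

If the state is diagonal in the level basis, we use that basis, in which $M^i_{kj}\le1$. Then $U_i^\ig\le n\ew{\Pi_\ig}$ and $U_i^\iu\le m\ew{\Pi_\iu}$, and~\eqref{Ubound} gives $1\ge R(1/n+x/m)/(1+x)$. This proves~\eqref{inc}, because $R_\mathrm{inc}$ is a weighted harmonic mean of $m$ and $n$.

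\subsection{Upper bound on the guaranteed power}

Assume first that the noise links every pair of nodes within each manifold. We bound all populations from below by considering cuts of the network. Related bounds on population ratios in classical networks appear in~\cite{maes}.

Suppose that $(k,j)\ne(m,n)$ and that
\begin{equation}\label{invariant}
p_k\ge P,\qquad q_j\ge Q,\qquad\xc P\le Q\le\xh P .
\end{equation}
Then at least one of the following holds:
\begin{equation}
\text{(e)}\quad j<n\ \text{ and }\ q_{j+1}\ge\xc P;\qquad\qquad\text{(g)}\quad k<m\ \text{ and }\ p_{k+1}\ge Q/\xh .
\end{equation}
To see this, consider the set formed by the first $k$ ground nodes and the first $j$ excited nodes. If both alternatives fail, every excited node outside the set has $q<\xc P\le Q$, and every ground node outside it has $p<Q/\xh\le P$. Every link leaving the set, whether hot, cold or due to noise, then carries a strictly positive outward current. At least one such link exists, which contradicts stationarity.

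In case (e) we increase $j$ by one and replace $Q$ by $\xc P$. In case (g) we increase $k$ by one and replace $P$ by $Q/\xh$. Both steps preserve~\eqref{invariant}. By~\eqref{top} we may start from $k=j=1$, $P=P_0$ and $Q=xP_0$. Iteration produces a word with $n-1$ letters e and $m-1$ letters g. Each letter supplies a lower bound on one new population, and this bound is constant within a run of equal letters.

Suppose the word starts with e. In units of $P_0$, the bound is $\xc r^{s-1}$ in the $s$th run of e and $r^s$ in the $s$th run of g. The $j$th letter e lies in a run with $s\le\min(j,m)$, and the $k$th letter g lies in a run with $s\le\min(k,n-1)$. The bounds thus sum to at least $\Lambda_\iu$.

If the word starts with g, the bounds are $(x/\xh)r^{s-1}$ with $s\le\min(k,n)$ for the $k$th g, and $xr^s$ with $s\le\min(j,m-1)$ for the $j$th e. They sum to at least $\Lambda_\ig$. In either case normalization gives
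\begin{equation}
1\ge P_0\left(1+x+\min\{\Lambda_\iu,\Lambda_\ig\}\right),
\end{equation}
which is $R\le R_*$.

For a general engine, add the noise $\kappa'\sum_l\mathcal D[X'_l]$, where the $X'_l$ form a Hilbert--Schmidt orthonormal basis of the Hermitian block-diagonal operators. This links any two orthonormal states of a manifold at rate $\kappa'$. The steady states of the modified engine therefore obey $R\le R_*$. As $\kappa'\to0$ they have an accumulation point, which is a steady state of the original engine. Hence $R_{\min}\le R_*$.

\subsection{Engines that approach the bound}

Let $\ket{G_a}=m^{-1/2}\sum_ke^{2\pi\mathrm ika/m}\ket{g_k}$ and $\ket{E_a}=n^{-1/2}\sum_je^{2\pi\mathrm ija/n}\ket{e_j}$ be the collective bases. We call a term $w\ketbra{G_{a'}}{E_a}$ in $L_{i\mu}$ a link. In all our constructions, no two links in the same $L_{i\mu}$ share a state. Then $\hat I$ is diagonal in the collective basis, and $\mathcal L^\dagger$ maps diagonal operators to diagonal operators. On these it acts as the generator of a Markov chain, with downward rate $\gamma_i|w|^2$ and upward rate $\gamma_ix_i|w|^2$ on each link. For $\mathcal N=0$ the collective populations follow this chain, whatever the coherences.

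For $0<\epsilon<1$ take the bright link
\begin{equation}\label{core}
L_{\ih1}=L_{\ic1}=\sqrt{(1-\epsilon)mn}\;\ketbra{G_0}{E_0},
\end{equation}
whose matrix elements in the level basis all equal $\sqrt{1-\epsilon}$. Choose the word that alternates for as long as possible and starts with the letter that labels the smaller of $\Lambda_\iu,\Lambda_\ig$. (If $m=1$ or $n=1$, only one letter occurs, and it labels the smaller sum.) This word saturates all the run estimates above.

Read the word from left to right, starting from $G_0$ and $E_0$. For each e, attach a new excited state to the latest ground state by a cold link. For each g, attach a new ground state to the latest excited state by a hot link. Links of one bath share a state only within a run, and runs have length at most $|m-n|+1$. That many additional components therefore suffice. Sufficiently small nonzero amplitudes $w$ respect~\eqref{dipoles}.

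The resulting graph is a tree, if the hot and cold bright links count as one edge. Its stationary distribution is unique, and no edge carries a net current. The ratio of excited to ground population is thus $x$ on the bright edge, $\xc$ on the other cold links and $\xh$ on the other hot links. The population of $G_0$ is $(1+x+\min\{\Lambda_\iu,\Lambda_\ig\})^{-1}$, and every steady state has $R=(1-\epsilon)R_*$. Letting $\epsilon\to0$ completes the proof of~\eqref{main}.

\subsection{Construction of the funnel}

From now on $m=n$. We may assume that the first entry attains the minimum in~\eqref{linf}. Otherwise we exchange the two manifolds and the two baths. This preserves the form of~\eqref{master}, with
\begin{equation}
(\gh,\gc,\xh,\xc,x)\mapsto(\gc\xc,\ \gh\xh,\ 1/\xc,\ 1/\xh,\ 1/x).
\end{equation}
It leaves $r$ and $\ITLS$ unchanged and interchanges the two candidates for $\theta$. It also replaces $I$ by the net emission rate into the cold bath. The time integrals of these two rates differ by at most one, which changes the left side of~\eqref{robust} by at most $\delta n$ and is absorbed in the error terms below. The funnel estimates use neither $x_i<1$ nor $\gh+\gc=1$.

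Fix $0<\epsilon\le1/4$ and the least integer $\ell\ge3$ with $r^{\ell-1}\le\epsilon$. The constants in $O(\epsilon)$ depend only on $\gamma_i$ and $x_i$. Constants denoted by $C$ may also depend on $\epsilon$, but on nothing else.

\emph{Couplings.} We use the cells $(G_a,E_a)$ with $0\le a<D$, where $2\le D\le n$, and leave the others dark. Group the cells $a\ge1$ into the nonempty blocks
\begin{equation}
B_s=\{a<D:\ \ell(2^s-1)<a\le\ell(2^{s+1}-1)\},\qquad s=0,\dots,b .
\end{equation}
Note that $2^b\le D$. The parent of $a\in B_s$ is $a^-=a-2^s$. A full block consists of $\ell$ rows of $2^s$ consecutive cells. A cell has its parent in the preceding row, except that the first row of $B_s$ has its parents in the last two rows of $B_{s-1}$. Cell $1$ has parent $0$.

The Rudin--Shapiro signs $\chi_l=\pm1$ satisfy $|\sum_{l=1}^M\chi_lz^l|\le5\sqrt M$ for all $M$ and all $|z|=1$~\cite{rudin}. To the $l$th cell $a$ of $B_s$ we assign the amplitude
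\begin{equation}
w_a=\chi_l\sqrt{\lambda_s},\qquad\lambda_s=2^{(b-s)/2}\lambda,\qquad\lambda=\frac{\epsilon n^2}{2^{10}\,\ell\,2^b}.
\end{equation}
The funnel consists of the bright link~\eqref{core}, $L_{\ih3}=0$, and
\begin{equation}\label{funnel}
L_{\ih2}=\sum_{a=1}^{D-1}w_a\ketbra{G_a}{E_a},\qquad
L_{\ic2}=\sum_{s\ \mathrm{even}}\ \sum_{a\in B_s}w_a\ketbra{G_{a^-}}{E_a},\qquad
L_{\ic3}=\sum_{s\ \mathrm{odd}}\ \sum_{a\in B_s}w_a\ketbra{G_{a^-}}{E_a}.
\end{equation}
The parent map is injective on each block, and distinct blocks of equal parity have disjoint sets of parents. No two links in one operator therefore share a state.

Up to a phase, the contribution of $B_s$ to a matrix element of~\eqref{funnel} in the level basis is $n^{-1}\sum_{a\in B_s}w_az^a$ with $|z|=1$. The moduli of these contributions sum to at most
\begin{equation}
\frac5n\sum_{s=0}^b\sqrt{\lambda_s\ell2^s}\le\frac{5\sqrt{\lambda\ell2^b}}{n(1-2^{-1/4})}<\sqrt\epsilon .
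\end{equation}
Together with~\eqref{core}, this proves the dipole bound~\eqref{dipoles} for both baths.

\emph{Stationary populations.} The links form a tree rooted at $G_0$, with edges $G_0$--$E_0$, $G_{a^-}$--$E_a$ and $E_a$--$G_a$. Let $\nu_a$ be the number of generations between cell $a$ and cell $0$. The stationary distribution on the tree is
\begin{equation}
\pi(G_a)=\frac{r^{\nu_a}}{Z},\qquad\pi(E_0)=\frac xZ,\qquad\pi(E_a)=\frac{\xh r^{\nu_a}}{Z}\quad(a\ge1).
\end{equation}
A cell has at most two children, and only cells in row $\ell-1$ of a block can have two. Along a line of descent, branchings are thus at least $\ell-1$ generations apart. Since $r^{\ell-1}\le1/4$, a cell has at most $2^{\lceil\nu/(\ell-1)\rceil}\le2r^{-\nu/2}$ descendants after $\nu$ generations. Writing $a'\succeq a$ for $a$ and its descendants, we find
\begin{equation}\label{subtree}
\sum_{a'\succeq a}r^{\nu_{a'}}\le\frac{2r^{\nu_a}}{1-\sqrt r}.
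\end{equation}
The cells $1,\dots,\ell-1$ form a path, and all later cells descend from cell $\ell-1$. Therefore
\begin{equation}
Z\le1+x+(1+\xh)\left(\frac r{1-r}+\frac{2\epsilon}{1-\sqrt r}\right)=1+x+\Lambda_\infty+O(\epsilon).
\end{equation}
Define $f=\gh(\xh\ketbra{G_0}{G_0}-\ketbra{E_0}{E_0})$, and let $\bar f$ be its mean under $\pi$. Since $\lambda_s\le\epsilon n^2$,
\begin{equation}\label{fbar}
\|\hat I-n^2f\|=O(\epsilon)\,n^2,\qquad\bar f=\frac{1+x}{Z}\,\ITLS\ge[\theta-O(\epsilon)]\,\ITLS .
\end{equation}

\emph{Relaxation.} We control time averages through the Poisson equation, a standard tool for Markov chains~\cite{glynn}. For a vertex $v$ of the tree, let $v^-$ be its neighbor toward the root and $k_v$ the rate from $v$ to $v^-$. Define a diagonal operator $\phi$ that vanishes on $G_0$ and on the dark cells, and otherwise satisfies
\begin{equation}\label{increment}
\phi(v)-\phi(v^-)=\frac{1}{\pi(v)k_v}\sum_{u\succeq v}\pi(u)\,[f(u)-\bar f].
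\end{equation}
By detailed balance on the tree, $\pi(v)(\mathcal L^\dagger\phi)(v)$ equals the subtree sums in~\eqref{increment} of the children of $v$, minus that of $v$. (At the root the latter sum vanishes.) Thus
\begin{equation}\label{poisson}
\mathcal L^\dagger\phi=\bar f\,\Pi_D-f,
\end{equation}
where $\Pi_D$ projects onto the cells $a<D$.

For a vertex in block $s$, we have $k_v\ge\lambda_s/C$, and by~\eqref{subtree} its subtree has weight at most $C\pi(v)$. The increment~\eqref{increment} is therefore at most $C/\lambda_s$ in modulus. The path to the root contains at most $2\ell$ vertices of each block $s'\le s$, and $\sum_{s'\le s}1/\lambda_{s'}\le4/\lambda_s$. Hence $|\phi(v)|\le C/\lambda_s$. Similarly, $|\phi(E_0)|\le C/n^2$.

The escape-rate operator $K=\sum_{i,\mu}\gamma_i(L_{i\mu}^\dagger L_{i\mu}+x_iL_{i\mu}L_{i\mu}^\dagger)$ is also diagonal. Its entries lie between $\lambda_s/C$ and $C\lambda_s$ in block $s$, and between $n^2/C$ and $Cn^2$ in cell $0$. Consequently,
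\begin{equation}\label{Kphi}
K\ge\frac{n^2}{CD}\,\Pi_D,\qquad\|K\phi\|\le C,\qquad\|\phi\|\le\frac{CD}{n^2}.
\end{equation}

\subsection{Stability against noise and dipole errors}

Take $D=n$, so that $\Pi_D=1$. Stack the twelve jump operators $A_\alpha\in\{\sqrt{\gamma_i}L_{i\mu},\sqrt{\gamma_ix_i}L_{i\mu}^\dagger\}$ into a column $\mathbf A$, so that $K=\mathbf A^\dagger\mathbf A$. Tildes denote quantities built from $L_{i\mu}+V_{i\mu}$. By~\eqref{tolerance}, $\|\tilde{\mathbf A}-\mathbf A\|\le C\delta\sqrt n$. By~\eqref{Kphi}, the least singular value of $\mathbf A$ is at least $\sqrt{n/C}$. For small enough $\delta$, both $K$ and $\tilde K$ are thus bounded below by $n/C$.

The perturbation of $\mathcal L$ can have norm of order $\delta n^{3/2}$, which is too large to be estimated directly in~\eqref{poisson}. We instead adapt $\phi$ to the perturbed decay. Put $Y=K\phi$ and
\begin{equation}
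\tilde\phi=\int_0^\infty e^{-\tilde Kt/2}\,Y\,e^{-\tilde Kt/2}\,\dd t,\qquad\text{so that}\qquad\tfrac12\{\tilde K,\tilde\phi\}=Y,\qquad\|\tilde\phi\|\le\frac Cn .
\end{equation}
The same integral with $K$ returns $\phi$, since $K$ and $\phi$ commute. Hence
\begin{equation}\label{difference}
\tilde{\mathcal L}^\dagger\tilde\phi-\mathcal L^\dagger\phi=\sum_\alpha\left(\tilde A_\alpha^\dagger\tilde\phi\tilde A_\alpha-A_\alpha^\dagger\phi A_\alpha\right).
\end{equation}
Each $A_\alpha$ is $x_i^{\pm1/2}$ times the adjoint of another jump operator, and the same holds with tildes. Each summand in~\eqref{difference} is therefore $x_i^{\pm1}$ times a diagonal block of
\begin{equation}
\Xi=\int_0^\infty\left(\tilde F_t^\dagger Y\tilde F_t-F_t^\dagger YF_t\right)\dd t,\qquad F_t=e^{-Kt/2}\mathbf A^\dagger .
\end{equation}

We need two properties of $F_t$. First, $\mathbf AK^{-1/2}$ is an isometry, so for $\tau\ge0$
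\begin{equation}\label{tail}
\int_\tau^\infty F_t^\dagger F_t\,\dd t=\mathbf AK^{-1}e^{-K\tau}\mathbf A^\dagger\le e^{-n\tau/C},
\end{equation}
and likewise for $\tilde F_t$. Second, $F_t$ is the upper right block of
\begin{equation}
Se^{-tS^2/2}=-\frac{\mathrm i}{\sqrt t}\,\mathbb E\left[\xi\,e^{\mathrm i\sqrt t\,\xi S}\right],\qquad S=\begin{pmatrix}0&\mathbf A^\dagger\\\mathbf A&0\end{pmatrix},
\end{equation}
where $\xi$ is a standard Gaussian variable. Since $\|e^{\mathrm i\tilde X}-e^{\mathrm iX}\|\le\|\tilde X-X\|$ for Hermitian operators and $\mathbb E\xi^2=1$, we get
\begin{equation}\label{lipschitz}
\|\tilde F_t-F_t\|\le\|\tilde{\mathbf A}-\mathbf A\|\le C\delta\sqrt n\qquad\text{for all }t>0 .
\end{equation}

Split the integral $\Xi$ at $\tau=1/(\delta n)$. For $t<\tau$ write its integrand as $(\tilde F_t-F_t)^\dagger Y\tilde F_t+F_t^\dagger Y(\tilde F_t-F_t)$, and apply the Cauchy--Schwarz inequality with~\eqref{lipschitz} and the case $\tau=0$ of~\eqref{tail}. For $t>\tau$ use~\eqref{tail} directly. This gives
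\begin{equation}
\|\Xi\|\le2\|Y\|\left(C\delta\sqrt{n\tau}+e^{-n\tau/C}\right)\le C\sqrt\delta .
\end{equation}
Moreover, $\|\mathcal N^\dagger\tilde\phi\|\le C\delta$. By~\eqref{poisson}, every solution of the perturbed master equation thus obeys
\begin{equation}
\left|\frac{\dd}{\dd t}\ew{\tilde\phi}-\bar f+\ew f\right|\le C\sqrt\delta .
\end{equation}
Average this over a time $t\ge1/(\delta n)$. The derivative contributes at most $2\|\tilde\phi\|/t\le C\delta$. Since $\|L_{i\mu}\|\le n$, the dipole errors change $\hat I$ by at most $C\delta n^{3/2}$ in norm. With~\eqref{fbar} we conclude that
\begin{equation}
\frac1t\int_0^tI(t')\,\dd t'\ge n^2\,\ITLS\left[\theta-O(\epsilon)-C\sqrt\delta\right].
\end{equation}
Choosing first $\epsilon$ and then $\delta$ small enough, both independently of $n$, proves~\eqref{robust}.

\subsection{Power at an arbitrary dephasing rate}

\emph{Upper bound.} For arbitrary dipoles, with jump operators $A_\alpha$ and $K=\sum_\alpha A_\alpha^\dagger A_\alpha$, stationarity under dephasing reads
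\begin{equation}
\tfrac12\{K+\kappa,\rho\}=\kappa\rd+\sum_\alpha A_\alpha\rho A_\alpha^\dagger .
\end{equation}
The last sum is a positive operator with trace $\ew K$. Multiplying by $K(K+\kappa)^{-1}$ and taking the trace gives
\begin{equation}
\ew K\le\Tr(K\rd)+\frac{\|K\|}{\|K\|+\kappa}\ew K .
\end{equation}
By~\eqref{dipoles}, $x_i<1$ and $\gh+\gc=1$, the diagonal elements of $K$ in the level basis are at most $n$. As $K$ is positive with two $n\times n$ blocks, $\|K\|\le n^2$. Thus $I\le\ew K\le n+n^3/\kappa$. Together with $R\le n^2$, this is the upper bound in~\eqref{law}.

\emph{Lower bound.} The state $\rd$ gives population $\ew{\Pi_\ig}/n$ to every $G_a$ and $\ew{\Pi_\iu}/n$ to every $E_a$. In a steady state the dark cells must have these same populations. Hence both $\rho$ and $\rd$ give total weight $D/n$ to the $D$ coupled cells.

Consider first equal, aligned dipoles, for which only cell $0$ is coupled. Its populations must then also equal $\ew{\Pi_\ig}/n$ and $\ew{\Pi_\iu}/n$, so dephasing drops out of its rate equation. It acts as a TLS with weight $1/n$ and rates enlarged by $n^2$. Every steady state thus has $R=n$, as stated in (i).

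Next take the funnel with $2\le D\le n$. Stationarity of $\ew\phi$ and Eq.~\eqref{poisson} give
\begin{equation}
\ew f=\frac Dn\,\bar f+\kappa\Tr[\phi(\rd-\rho)]\ge\frac Dn\left(\bar f-2\kappa\|\phi\|\right).
\end{equation}
The operator $\hat I-n^2f$ is supported on the coupled cells. By~\eqref{fbar} and~\eqref{Kphi},
\begin{equation}
R_{\min}\ge nD\left[\theta-O(\epsilon)-\frac{C\kappa D}{n^2}\right].
\end{equation}
Fix $\epsilon$, and then $c>0$, so small that the bracket is at least $\theta/2$ whenever $D\le cn^2/\kappa$. Take $D=\min\{n,\lfloor cn^2/\kappa\rfloor\}$. If $D\ge2$, then $R_{\min}\ge\theta nD/2$, which has the order claimed in~\eqref{law}. If $D<2$, the right side of~\eqref{law} is of order $n$, and the aligned engine attains it.

\end{document}
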